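\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Idm}{Idm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The sharp fusion law for one half]{The sharp fusion law for one half in commutative nonassociative algebras with identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be an idempotent of a commutative algebra with an identity, and let $\lambda$ and $\frac12$ be roots of the Peirce polynomial, of multiplicities $m$ and $n$. We determine, for all $m$ and $n$, how the Peirce $\frac12$-space acts on the Peirce $\lambda$-space. For semi-simple $c$ and constant coefficients, each element acts nilpotently, with optimal exponent $m$ if $\min(m,n)=1$ and $3$ if $m=n=2$; in all other cases no exponent exists. We also obtain the corresponding laws for weighted identities. This extends a theorem of Tkachev on simple roots and corrects it for nonconstant coefficients. Finally, we prove that a finite-dimensional algebra has a weighted identity with $n=1$ if and only if its scheme of idempotents has dimension at $c$ equal to the algebraic multiplicity of the eigenvalue $\frac12$.
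\end{abstract}

\maketitle

\section{Introduction}

Let $c$ be an idempotent of a Jordan algebra $A$, and let $A_c(\lambda)$ denote the eigenspaces of the operator $L_c:x\mapsto cx$. Multiplication by $A_c(\hf)$ moves each of these spaces off itself:
\begin{equation}\label{fusion}
A_c(\lambda)A_c(\hf)\subset\bigoplus_{\mu\ne\lambda}A_c(\mu).
\end{equation}
Tkachev \cite{Tk} traced this fusion law to the mere presence of an identity. Suppose that a commutative algebra $A$ over a field $K$ satisfies a \emph{weighted identity}
\begin{equation}\label{identity}
P(z)=\sum_\alpha\phi_\alpha(z)z^\alpha=0,
\end{equation}
where the $z^\alpha$ are finitely many nonassociative monomials and the $\phi_\alpha:A\to K$ are polynomial maps. Linearization at an idempotent $c\ne0$ produces the \emph{Peirce polynomial} $\varrho(t)$, which annihilates $L_c$ on $A/Kc$. For $\dim A<\infty$ and $\operatorname{char}K\ne2,3$, Theorem~1.1 of \cite{Tk} states that $\hf$ is always a root of $\varrho$, so that
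$$
\varrho(t)=(2t-1)q(t),
$$
and that \eqref{fusion} holds if $c$ is semi-simple and $\lambda$ is a simple root.

Two questions remain. What replaces \eqref{fusion} at a multiple root? And what does the root $\hf$, which need not be an eigenvalue, say about the algebra? We answer both. It also turns out that, when the coefficients are not constant, \eqref{fusion} needs a correction even at a simple root; see Example~\ref{ex:three}.

To state the results we need some notation. Assume $\varrho\ne0$. Let $V_\lambda$ be the generalized $\lambda$-eigenspace of $L_c$, and $\pi_\lambda$ the projection onto it along the other primary components. Put $W_\lambda=V_\lambda$ for $\lambda\ne1$ and $W_1=V_1/Kc$. We call $\lambda$ \emph{semi-simple} if $L_c=\lambda$ on $W_\lambda$. This is automatic if $c$ is semi-simple or if $\lambda$ is a simple root. For $y,y'\in A_c(\hf)$ define
$$
T_y:W_\lambda\to W_\lambda,\quad T_yx=\pi_\lambda(xy),\qquad\qquad y\circ y'=\pi_{1/2}(yy').
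$$
Thus \eqref{fusion} is the statement $T_y=0$ (for $\lambda=1$, see Remark~\ref{rem:one}). We say that $P$ has \emph{constant coefficients} if it is either \emph{ordinary}, meaning that $\phi_\alpha\in K$, or \emph{baric}, meaning that the $\phi_\alpha$ are polynomials in a homomorphism $\omega:A\to K$ with $\omega(c)=1$. We write $\partial_y\varrho(t)$ for the derivative of the Peirce polynomial obtained by differentiating the $\phi_\alpha$ at $c$ along $y$. If $\dim A<\infty$, then $\Idm(A)$ is the affine scheme defined by $z^2=z$. Finally, let
$$
\nu(m,n)=\begin{cases}
m&\text{if }\min(m,n)=1,\\
3&\text{if }m=n=2,\\
\infty&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{th1}
Let $A$ be a commutative algebra of any dimension over an infinite field $K$ of characteristic $\ne2$. Let $A$ satisfy a weighted identity $P$, and let $c\ne0$ be an idempotent with $\varrho\ne0$. Let $\lambda\in K$ be a root of $\varrho$ of multiplicity $m$, let $n$ be the multiplicity of the root $\hf$, and let $y\in A_c(\hf)$.
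\begin{itemize}
\item[(A)] If $n=1$, there is a formal curve of idempotents $c+\eps y+\eps^2y_2+\cdots$ in $A[[\eps]]$. If $\dim A<\infty$, then for every $n$
\begin{equation}\label{rank}
\rank q(L_c)|_{A/Kc}\ \le\ \dim_c\Idm(A)\ \le\ \dim A_c(\hf).
\end{equation}
For $n=1$ both inequalities are equalities and $\Idm(A)$ is smooth at $c$.
\item[(B)] Suppose that $\nu=\nu(m,n)$ is finite and $\lambda$ is semi-simple; if $m=n=2$, suppose also that $\hf$ is semi-simple. If $P$ has constant coefficients, then
$$
T_y^{\,\nu}=0.
$$
If $P$ is arbitrary and $\lambda\ne\hf$, then $T_y$ is annihilated by a nonzero polynomial of degree at most $\nu$. If $m=1$, then $T_y$ is the scalar
\begin{equation}\label{scalar}
T_y=-\frac{\partial_y\varrho(\lambda)}{\varrho'(\lambda)}.
\end{equation}
\item[(C)] Let $P$ be arbitrary. If $n=1$, the product $\circ$ is zero. If $n=2$ and $\hf$ is semi-simple, there is a linear form $\theta$ on $A_c(\hf)$, which is zero for constant coefficients, such that
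\begin{equation}\label{cubic}
y\circ(y\circ y)=\theta(y)\,y\circ y .
\end{equation}
\end{itemize}
\end{theorem}

Every value of $\nu$ is optimal, including the infinite ones.

\begin{theorem}\label{th2}
Let $\lambda\in K$ and $m,n\ge1$, with $m=n$ if $\lambda=\hf$. There is an identity $P$ with constant coefficients, ordinary if $\lambda\ne0,1$, whose Peirce polynomial has multiplicities $m$ at $\lambda$ and $n$ at $\hf$, and which has the following property. For each integer $0\le k<\nu(m,n)$, some finite-dimensional algebra satisfying $P$ contains a semi-simple idempotent $c$ and an element $y\in A_c(\hf)$ such that $1,T_y,\dots,T_y^k$ are linearly independent. If $\nu(m,n)=\infty$, there is also an infinite-dimensional example in which $T_y$ is not algebraic.
\end{theorem}

Part (A) has a converse, which gives the geometric meaning of the condition $n=1$.

\begin{theorem}\label{th3}
Let $c\ne0$ be an idempotent of a finite-dimensional commutative algebra $A$ over $K$, and let $d\ge0$ be the algebraic multiplicity of $\hf$ as an eigenvalue of $L_c$. Then $A$ satisfies a weighted identity whose Peirce polynomial at $c$ has $\hf$ as a simple root if and only if $\dim_c\Idm(A)=d$.

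In that case, let $e\in A[[u]]$, $u=(u_1,\dots,u_d)$, be a formal parametrization of $\Idm(A)$ at $c$. The Peirce polynomials at $c$ of all weighted identities of $A$ are exactly the polynomials $(2t-1)g|_{u=0}$, where $g\in K[[u]][t]$ satisfies
\begin{equation}\label{admissible}
(2L_e-1)\,g(L_e)A\subset K[[u]]\,e .
\end{equation}
In particular, if $d=0$ they are the multiples of $(2t-1)\mu(t)$, where $\mu$ is the minimal polynomial of $L_c$ on $A/Kc$.
\end{theorem}

The closest earlier results are the following.
\begin{itemize}
\item[1)] The case $m=1$ is the subject of \cite{Tk}, which was preceded by work of Guzzo \cite{Gu} and Guti\'errez Fern\'andez \cite{GF} on train algebras. For finite-dimensional $A$ and semi-simple $c$, formula \eqref{scalar} is implicit in \cite[Section~7]{Tk}, but its right-hand side is discarded in the last step there. It does vanish for Jordan, train and Hsiang algebras; see Remark~\ref{rem:metr}.
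\item[2)] Fox and Tkachev \cite[Theorem~A]{FT2} proved that the nonzero idempotents of a Euclidean radial $\infty$-Hsiang algebra form a manifold with tangent spaces $A_c(\hf)$. They use an identity of those algebras to remove the obstructions in a Lyapunov--Schmidt reduction. The case $n=1$ of (A) shows that this mechanism works for every identity, and Theorem~\ref{th3} gives its exact scope.
\end{itemize}
The papers \cite{Va1}, \cite{FT1}, \cite{Va2} are mainly concerned with the complementary case $\varrho=0$. It is observed in \cite{FT1} that multiplicities of roots are not reflected in the Peirce spectrum. We know of no earlier general fusion law at a multiple root.

Section~\ref{sec:prelim} fixes notation and gives the counterexample to \eqref{fusion}. In Section~\ref{sec:idm} we expand an identity in powers of $z^2-z$ and study the idempotents near $c$. In Section~\ref{sec:T} we interpret $T_y$ as the first variation of the eigenvalue $\lambda$. The three theorems are proved in Sections~\ref{sec:proof}--\ref{sec:exist}, and Section~\ref{sec:appl} contains applications. The standard commutative algebra that we use can be found in \cite{Mat}.

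\section{Preliminaries and a motivating example}\label{sec:prelim}

Throughout, $K$ is an infinite field with $\operatorname{char}K\ne2$, and algebras are commutative. A map $A\to K$ is polynomial if its restriction to every finite-dimensional subspace is a polynomial. Since $K$ is infinite, \eqref{identity} remains valid in $A_R=R\otimes A$ for every commutative associative unital $K$-algebra $R$. (Theorem~\ref{th1} also holds over a finite field for identities with this property.) Principal powers are written $z^{k+1}=zz^k$.

To each monomial $z^\alpha$ we attach $\varrho_\alpha,q_\alpha\in\mathbb Z[t]$. For the monomial $z$ they are $1$ and $0$, and for $z^\alpha=z^\beta z^\gamma$
$$
\varrho_\alpha=t(\varrho_\beta+\varrho_\gamma),\qquad q_\alpha=1+t(q_\beta+q_\gamma).
$$
By induction, $\varrho_\alpha=1+(2t-1)q_\alpha$. For $z\in A_R$ put
$$
s(z)=\sum\phi_\alpha(z),\qquad \varrho(z;t)=\sum\phi_\alpha(z)\varrho_\alpha(t),\qquad q(z;t)=\sum\phi_\alpha(z)q_\alpha(t),
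$$
so that
\begin{equation}\label{sq}
\varrho(z;t)=s(z)+(2t-1)q(z;t).
\end{equation}
The Peirce polynomial is $\varrho(t)=\varrho(c;t)$. As $P(c)=s(c)c$, we have $s(c)=0$ and $q(t)=q(c;t)$.

For a nonassociative polynomial $Q=\sum a_\alpha z^\alpha$ over $K$ we write $\varrho[Q]=\sum a_\alpha\varrho_\alpha$ and $Q(1)=\sum a_\alpha$. The recursion gives the rules (cf.\ \cite{Tk}, \cite{FT1})
\begin{equation}\label{product}
\varrho[Q_1Q_2]=t\bigl(Q_1(1)\varrho[Q_2]+Q_2(1)\varrho[Q_1]\bigr),\qquad \varrho[Q(z^2)]=2t\,\varrho[Q].
\end{equation}

In all examples, products of basis vectors that are not listed are zero.

\begin{example}\label{ex:three}
Let $\lambda\ne\hf$, and let $A$ have the basis $c,y,x$ with
$$
c^2=c,\qquad cy=\hf y,\qquad cx=\lambda x,\qquad yx=x.
$$
For $z=\omega c+\eta y+\zeta x$ we have $z^2-\omega z\in Kx$ and $zx=(\lambda\omega+\eta)x$. Hence $A$ satisfies
$$
z^3-\bigl((1+\lambda)\omega+\eta\bigr)z^2+\omega(\lambda\omega+\eta)z=0 .
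$$
The Peirce polynomial at $c$ is $(2t-1)(t-\lambda)$. Both roots are simple and $c$ is semi-simple, yet $yx=x$. So \eqref{fusion} fails under the hypotheses of \cite[Theorem~1.1(B)]{Tk}. Here $\partial_y\varrho=1-2t$, in agreement with \eqref{scalar}.
\end{example}

\section{The scheme of idempotents}\label{sec:idm}

Let $D(z^\alpha;x)$ denote the first linearization of $z^\alpha$ at $z$ along $x$.

\begin{proposition}\label{pro:expand}
Let $J$ be an ideal of $R$, let $z,x\in A_R$, and suppose that $F=z^2-z\in JA_R$. Then, modulo $J^2A_R$,
\begin{align}
z^\alpha&\equiv z+q_\alpha(L_z)F,\label{exp1}\\
D(z^\alpha;x)&\equiv\varrho_\alpha(L_z)x+\sum_{i,j,l}k^\alpha_{ijl}\,L_z^i\bigl((L_z^lF)(L_z^jx)\bigr),\label{exp2}
\end{align}
where the sum is finite and the integers $k^\alpha_{ijl}$ depend only on the monomial.
\end{proposition}

\begin{proof}
Both formulas hold for the monomial $z$. If they hold for $z^\beta$ and $z^\gamma$, then
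$$
z^\beta z^\gamma\equiv z+F+L_z(q_\beta+q_\gamma)(L_z)F,
$$
which is \eqref{exp1}. Formula \eqref{exp2} follows on substituting the induction hypotheses into $D(z^\beta z^\gamma;x)=z^\beta D(z^\gamma;x)+z^\gamma D(z^\beta;x)$.
\end{proof}

By \eqref{exp1}, the identity $P$ gives
\begin{equation}\label{syzygy}
s(z)z+q(z;L_z)F\equiv0\pmod{J^2A_R},
\end{equation}
and its linearization gives
\begin{equation}\label{lin}
\sum_\alpha\phi_\alpha(z)D(z^\alpha;x)\in\sum_\alpha Rz^\alpha .
\end{equation}
In particular,
\begin{equation}\label{atidem}
s(z)z=0\quad\text{and}\quad\varrho(z;L_z)A_R\subset Rz\qquad\text{if }z^2=z.
\end{equation}

Until the end of Section~\ref{sec:proof} we assume the hypotheses of Theorem~\ref{th1}. By \eqref{atidem}, the nonzero polynomial $(t-1)\varrho(t)$ annihilates $L_c$. So the primary decomposition exists in any dimension, and $(L_c-\lambda)^m=0$ on $W_\lambda$. Fix a linear form $\ell$ on $A$ with $\ell(c)=1$ and $\ell=\ell\pi_1$.

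\begin{proposition}\label{pro:curve}
If $n=1$, then for every $y\in A_c(\hf)$ there is an idempotent $z\in A[[\eps]]$ with $z\equiv c+\eps y\pmod{\eps^2}$.
\end{proposition}

\begin{proof}
The element $c+\eps y$ is idempotent modulo $\eps^2$. Let $k\ge2$ and $R=K[\eps]/(\eps^{k+1})$. Suppose that $z\in A_R$ satisfies $z\equiv c+\eps y\pmod{\eps^2}$ and $z^2-z=\eps^kf$ with $f\in A$. By \eqref{syzygy},
$$
s(z)z+\eps^kq(L_c)f=0.
$$
Applying $\ell$ gives $s(z)\in\eps^kR$, so $s(z)z=s(z)c$. Applying $\pi_{1/2}$ and using $q(\hf)\ne0$, we get $\pi_{1/2}f=0$. Hence $f=-(2L_c-1)y_k$ for some $y_k\in A$, and $z+\eps^ky_k$ is idempotent modulo $\eps^{k+1}$. The claim follows by induction.
\end{proof}

\begin{proposition}\label{pro:rank}
If $\dim A<\infty$, then \eqref{rank} holds. If also $n=1$, its three terms are equal and $\Idm(A)$ is smooth at $c$.
\end{proposition}

\begin{proof}
The tangent space of $\Idm(A)$ at $c$ is $\ker(2L_c-1)$, which gives the upper bound.

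Let $(\OO,\mm)$ be the local ring of the affine space $A$ at $c$. Let $z\in A_\OO$ be the generic element, and $I$ the ideal generated by the coordinates of $F=z^2-z$. Take $J=I$ in \eqref{syzygy}. Applying $\ell$ shows that $s(z)\in I$. Reducing modulo $\mm I$, we find that the class $\bar F\in(I/\mm I)\otimes A$ satisfies $q(L_c)\bar F\in(I/\mm I)\otimes c$. Therefore
$$
\bar F\in(I/\mm I)\otimes\{x\in A:\ q(L_c)x\in Kc\}.
$$
The subspace in braces has dimension $\dim A-r$, where $r$ is the rank in \eqref{rank}. The coordinates of $\bar F$ span $I/\mm I$, so by Nakayama's lemma $I$ is generated by $\dim A-r$ elements. Krull's height theorem gives $\dim\OO/I\ge r$.

If $n=1$, then $q(L_c)$ is invertible on $A_c(\hf)$, so $r\ge\dim A_c(\hf)$. The local dimension then equals that of the tangent space, and $c$ is a smooth point.
\end{proof}

\section{The variation of a Peirce eigenvalue}\label{sec:T}

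In this section $\lambda$ is semi-simple. Let $R=K[\eps]/(\eps^{k})$ with $k\ge2$, and let $z\in A_R$ satisfy $z\equiv c+\eps y\pmod{\eps^2}$, where $y\in A_c(\hf)$. We identify $A/Kc$ with $M=\ker\ell$, and $W_\lambda$ with $V_\lambda\cap M$. Let
$$
p(x)=x-\ell(x)\ell(z)^{-1}z
$$
be the projection of $A_R$ onto $M_R$ along $Rz$, and put $H=pL_z|_{M_R}=\sum\eps^iH_i$. Since $\ell(y)=0$,
$$
H_0x=cx-\ell(cx)c,\qquad H_1x=yx-\ell(yx)c-\ell(cx)y .
$$
Thus $H_0$ is the operator induced by $L_c$ on $A/Kc$. For $x\in W_\lambda$ we have $\pi_\lambda H_1x=T_yx$, because $\ell(cx)=0$ if $\lambda\ne1$, and $\pi_1y=0$.

The next statement is the formal version of the reduction process of perturbation theory \cite[Chapter~II]{Kato}.

\begin{proposition}\label{pro:reduce}
There are $R$-linear maps $\Gamma:(W_\lambda)_R\to M_R$ and $\Theta:(W_\lambda)_R\to(W_\lambda)_R$ such that $\Gamma$ is the inclusion modulo $\eps$, and
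$$
H\Gamma=\Gamma\Theta,\qquad\pi_\lambda\Gamma=1,\qquad\Theta\equiv\lambda+\eps T_y\pmod{\eps^2}.
$$
In particular, $\pi_\lambda g(H)\Gamma=g(\Theta)$ for all $g\in R[t]$.
\end{proposition}

\begin{proof}
Write $\Gamma=\sum\eps^i\Gamma_i$ and $\Theta=\sum\eps^i\Theta_i$, where $\Gamma_0$ is the inclusion and $\Theta_0=\lambda$. For $i\ge1$ the coefficient of $\eps^i$ in $H\Gamma=\Gamma\Theta$ reads
$$
\Theta_i-(H_0-\lambda)\Gamma_i=E_i,\qquad E_i=\sum_{j=1}^iH_j\Gamma_{i-j}-\sum_{j=1}^{i-1}\Gamma_{i-j}\Theta_j .
$$
The operator $H_0-\lambda$ is invertible on $M\cap\ker\pi_\lambda$. So we may take $\Theta_i=\pi_\lambda E_i$ and $\Gamma_i=-(H_0-\lambda)^{-1}(1-\pi_\lambda)E_i$. This gives $\Theta_1=T_y$.
\end{proof}

We shall use the expansion
\begin{equation}\label{bij}
\varrho(z;\lambda+\tau)=\sum_{i,j}b_{ij}\eps^i\tau^j,\qquad b_{0j}=0\ \text{ for }j<m,\qquad b_{0m}\ne0 .
\end{equation}

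\begin{proposition}\label{pro:integrable}
Suppose that some $z\equiv c+\eps y\pmod{\eps^2}$ is idempotent modulo $\eps^{m+1}$. Then $T_y$ is annihilated by a nonzero polynomial of degree at most $m$. If $P$ has constant coefficients, then $T_y^m=0$. If $m=1$, then \eqref{scalar} holds.
\end{proposition}

\begin{proof}
Take $R=K[\eps]/(\eps^{m+1})$. Since $z$ is idempotent, $H$ is the operator induced by $L_z$ on $A_R/Rz$. By \eqref{atidem}, $\varrho(z;H)=0$, hence $\varrho(z;\Theta)=0$. Let $k\le m$ be the least value of $i+j$ with $b_{ij}\ne0$. The coefficient of $\eps^k$ in $\varrho(z;\Theta)$ is
$$
\sum_{i+j=k}b_{ij}T_y^{\,j}=0 .
$$
For $m=1$ this is \eqref{scalar}. For constant coefficients we have $b_{ij}=0$ whenever $i>0$, so the relation is $T_y^m=0$. In the baric case this uses that $\omega(z)$ is an idempotent unit of $R$, hence equal to $1$.
\end{proof}

When $n=2$, the vector $y$ need not be tangent to a curve of idempotents, and we keep track of the obstruction. Suppose that $\hf$ is semi-simple. Put $f=y\circ y\in A_c(\hf)$, and choose $h\in A$ with $(2L_c-1)h=f-y^2$. Then
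\begin{equation}\label{approx}
z=c+\eps y+\eps^2h\qquad\text{satisfies}\qquad F=z^2-z\equiv\eps^2f+2\eps^3yh\pmod{\eps^4}.
\end{equation}
In the baric case $\omega L_c=\omega$, so $\omega(y)=\omega(f)=\omega(h)=0$. Thus $\phi_\alpha(z)=\phi_\alpha(c)$ whenever $P$ has constant coefficients.

\begin{proposition}\label{pro:cubic}
If $n=2$ and $\hf$ is semi-simple, then \eqref{cubic} holds with $\theta(y)=-\partial_yq(\hf)/q'(\hf)$.
\end{proposition}

\begin{proof}
Use \eqref{approx} over $R=K[\eps]/(\eps^4)$ with $J=(\eps^2)$, so that \eqref{syzygy} is an equality. As $q(\hf)=0$, the operator $q(L_c)$ vanishes on $V_{1/2}$. Writing $q(t)=\sum a_kt^k$, we obtain $q(z;L_z)F=\eps^3w$, where
$$
w=2q(L_c)(yh)+(\partial_yq)(L_c)f+\sum_ka_k\sum_{i+j=k-1}L_c^iL_yL_c^jf .
$$
Applying $\ell$ to \eqref{syzygy} gives $s(z)\in\eps^3R$. Hence $w\in Kc$, and
$$
0=\pi_{1/2}w=\partial_yq(\hf)\,f+q'(\hf)\,y\circ f .
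$$
Here $q'(\hf)\ne0$ because $n=2$.
\end{proof}

\begin{proposition}\label{pro:double}
Let $m=2$ and $\lambda\ne\hf$, and let $\lambda$ and $\hf$ be semi-simple. There are a constant $\kappa\in K$, a linear form $a$ and a function $b$ on $A_c(\hf)$ such that
\begin{equation}\label{square}
T_y^2=\kappa\,T_{y\circ y}+a(y)T_y+b(y)\qquad\text{for all }y\in A_c(\hf).
\end{equation}
For constant coefficients, $a=b=0$.
\end{proposition}

\begin{proof}
Use \eqref{approx} over $R=K[\eps]/(\eps^3)$. Now $F=\eps^2f$ and $L_zF=\hf F$. By \eqref{exp1}, \eqref{exp2} and \eqref{lin}, for all $x\in A_R$,
\begin{equation}\label{second}
\varrho(z;L_z)x+\eps^2\sum_{i,j}k_{ij}L_c^iL_fL_c^jx\ \in\ Rz+KF .
\end{equation}
The constants $k_{ij}=\sum_{\alpha,l}2^{-l}\phi_\alpha(c)k_{ijl}^\alpha$ do not depend on $y$.

The submodule $Rz+KF$ is $L_z$-invariant, so $p\,g(L_z)x\equiv g(H)x$ modulo $KF$ for $x\in M_R$ and $g\in R[t]$. Moreover $\pi_\lambda F=0$, as $\lambda\ne\hf$. Take $x$ in the image of $\Gamma$ and apply $\pi_\lambda p$ to \eqref{second}. Proposition~\ref{pro:reduce} yields
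$$
\varrho(z;\Theta)+\eps^2\kappa_0T_f=0,\qquad\kappa_0=\sum k_{ij}\lambda^{i+j}.
$$
Since $b_{01}=0$ in \eqref{bij}, the coefficient of $\eps^2$ is
$$
b_{02}T_y^2+b_{11}T_y+b_{20}+\kappa_0T_f=0 .
$$
Here $b_{02}\ne0$ is independent of $y$, and $b_{11}=\partial_y\varrho'(\lambda)$ is linear in $y$. For constant coefficients, $b_{11}=b_{20}=0$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:proof}

Part (A) consists of Propositions~\ref{pro:curve} and~\ref{pro:rank}.

Suppose that $\min(m,n)=1$. The hypothesis of Proposition~\ref{pro:integrable} holds with $z=c+\eps y$ if $m=1$, and by Proposition~\ref{pro:curve} if $n=1$. This proves (B) in these cases.

For $z=c+\eps y$, formulas \eqref{sq} and \eqref{atidem} give $\varrho(z;\hf)=s(z)\equiv0\pmod{\eps^2}$. Thus $\partial_y\varrho(\hf)=0$. If $n=1$, then \eqref{scalar} with $\lambda=\hf$ shows that $\circ$ is zero. Together with Proposition~\ref{pro:cubic} this proves (C).

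It remains to prove (B) for $m=n=2$. If $\lambda\ne\hf$, we have \eqref{square}. If $\lambda=\hf$ and $P$ has constant coefficients, linearizing $y\circ(y\circ y)=0$ gives \eqref{square} with $\kappa=-\hf$ and $a=b=0$. If $\kappa=0$, then \eqref{square} already proves the claim. Otherwise put $f=y\circ y$, write \eqref{square} for $y+f$, and subtract \eqref{square} for $y$ and for $f$. By \eqref{cubic},
$$
T_yT_f+T_fT_y=\bigl(2\kappa\theta(y)+a(y)\bigr)T_f+a(f)T_y+b(y+f)-b(y)-b(f).
$$
Multiply by $\kappa$ and substitute $\kappa T_f=T_y^2-a(y)T_y-b(y)$. This expresses $2T_y^3$ as a linear combination of $1,T_y,T_y^2$. For constant coefficients $\theta$, $a$ and $b$ vanish, and the relation is $2T_y^3=0$. \qed

\begin{remark}\label{rem:one}
For constant coefficients and $\lambda=1$, the passage to $V_1/Kc$ loses nothing. If $P$ is baric, then $V_1=Kc\oplus(V_1\cap\ker\omega)$ and $\omega(xy)=0$. If $P$ is ordinary, the right-hand sides of \eqref{lin} and \eqref{second} can be replaced by zero, and $\varrho(L_z)=0$ for idempotent $z$. The proofs then apply with $M=A$, $p=1$ and $W_1=V_1$.
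\end{remark}

\begin{remark}\label{rem:metr}
The scalar \eqref{scalar} is also zero if the $\phi_\alpha$ are polynomials in expressions $\langle z^\beta,z^\gamma\rangle$, for a symmetric bilinear form satisfying $\langle xx',x''\rangle=\langle x,x'x''\rangle$. Indeed, for $z=c+\eps y$ these expressions equal $\langle c,c\rangle+2\eps\langle c,y\rangle$ modulo $\eps^2$, and $\langle c,y\rangle=\langle c,cy\rangle=\hf\langle c,y\rangle$ forces $\langle c,y\rangle=0$.
\end{remark}

\section{Sharpness: proof of Theorem~\ref{th2}}\label{sec:sharp}

\subsection{Split extensions}
All algebras in this section are baric. They have $c^2=c$ and $\omega(c)=1$, and $\omega$ vanishes on the other basis vectors. A polynomial that vanishes on the elements of weight one becomes a baric identity after homogenization by powers of $\omega$. If it is already homogeneous, it is an ordinary identity.

Given a baric algebra $B$, a vector space $M$ and a linear map $b\mapsto\hat b$ from $B$ to $\End M$, we make $B\oplus M$ an algebra by $bx=\hat bx$ for $x\in M$, and $M^2=0$.

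By an \emph{operator} we mean an associative polynomial $U$ in multiplications $L_{Q_i}$ by homogeneous polynomials $Q_i$, such that $U$ is homogeneous in $z$. Its \emph{symbol} $U^\flat(t)$ is obtained by replacing each $L_{Q_i}$ by $Q_i(1)t$. We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $Q$ be a homogeneous identity of $B$, and suppose that $U$ vanishes on $M$ for all $z\in B$ of weight one. Then $UQ$ is an ordinary identity of $B\oplus M$.
\end{itemize}
Indeed, the values of $Q$ on $B\oplus M$ lie in $M$, and $M^2=0$. By \eqref{product}, $\varrho[UQ]=U^\flat\varrho[Q]$ whenever $Q(1)=0$. Put
$$
G=z^4-z^2z^2,\qquad U_\mu=L_z^2-\mu L_{z^2}.
$$
Then $\varrho[G]=t(t-1)(2t-1)$ and $U_\mu^\flat=t(t-\mu)$.

The first examples show that \eqref{fusion} can fail at \emph{every} multiple root of \emph{every} Peirce polynomial $\varrho[Q]$ with $Q(1)=0$.

\begin{proposition}\label{pro:every}
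Let $Q(1)=0$, and let $\lambda$ be a root of $\varrho[Q]\ne0$ of multiplicity $m$. There is a finite-dimensional baric algebra on whose elements of weight one $Q$ vanishes, with a semi-simple idempotent $c$ and an element $y\in A_c(\hf)$, such that $T_y^{m-1}\ne0=T_y^m$ if $\lambda\ne\hf$, and $T_y\ne0$ if $\lambda=\hf$ and $m\ge2$.
\end{proposition}

\begin{proof}
Write $\varrho[Q]=(2t-1)q$. If $F=z^2-z$ lies in an ideal with zero multiplication, the induction proving \eqref{exp1} gives $Q(z)=q(L_z)F$.

For $\lambda\ne\hf$, let $B$ have the basis $c,y$ with $cy=\hf y$. Let $M=K[\xi]/(\xi^m)$, $\hat c=\lambda$ and $\hat y=\xi$. If $z\in c+ay+M$, then $F\in M$, and $q(L_z)$ acts on $M$ as $q(\lambda+a\xi)=0$. Here $T_y=\xi$.

For $\lambda=\hf$ and $m\ge2$, take the basis $c,y,f$ with $cy=\hf y$, $cf=\hf f$ and $y^2=f$. Then $F\in Kf$ and $Q(z)=q(\hf)F=0$, while $T_yy=f$.
\end{proof}

In the next two subsections the split extensions are formed with $\lambda\notin\{0,\hf,1\}$.

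\subsection{The case $n=3$}\label{sub:three}
Let $N=\xi K[\xi]$ with its usual product, and let $B=Kc\oplus N$ with $cv=\hf v$ for $v\in N$. For $z=c+v$,
$$
z^2=c+v+v^2,\qquad z^3=c+v+\tfrac32v^2+v^3,\qquad G(z)=-\tfrac14v^2 .
$$
It follows that the operators
$$
S_2=4(L_{z^2}-L_z^2),\qquad S_3=4(L_{z^3}-L_zL_{z^2}),
$$
of degrees $2$ and $3$, both act on $N$ as the identity. Both have the symbol $4t(1-t)$. Hence $B$ satisfies
$$
P_3=(S_2^3-S_3^2)G,\qquad\varrho[P_3]=-16t^3(t-1)^3(2t-1)^3 .
$$
For $y=\xi$, the operator $T_y$ on $B_c(\hf)=N$ is multiplication by $\xi$. This is the required example for a triple root $\hf$.

Now let $M=K[\xi]$, with $\hat c=\lambda$ and $\hat v=v$. For $z=c+v$ the operators $U_\lambda$ and $U_1$ act on $M$ as
$$
\lambda v+(1-\lambda)v^2\qquad\text{and}\qquad\lambda^2-\lambda+(2\lambda-1)v .
$$
So $U_\lambda^2U_1^4$, which has degree $12$, acts as $v^2r(v)$ for a fixed polynomial $r$ of degree at most $6$. For $0\le i\le6$ choose $j,k\ge0$ with $2j+3k=8-i$. The polynomial $L_z^iS_2^jS_3^kG$ has degree $12$ and takes the value $-\frac14v^2(v+\hf)^i$. Hence some linear combination $Q$ of these polynomials has $Q(1)=0$ and $Q(c+v)=v^2r(v)$. By $(*)$, the algebra $B\oplus M$ satisfies
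$$
(U_\lambda^2U_1^4-L_Q)P_3,
$$
whose Peirce polynomial is $t^6(t-1)^4(t-\lambda)^2\varrho[P_3]$. Thus $(m,n)=(2,3)$, and $T_y=\xi$ on $W_\lambda=M$.

\subsection{The case $n=2$}\label{sub:two}
Suppose that an element $u$ of an algebra, and $F=u^2-u$, satisfy
\begin{equation}\label{line}
uF=\hf F,\qquad F^2=0 .
\end{equation}
Then $u^\alpha=u+q_\alpha(\hf)F$, and $G(u)=-\frac14F$. Hence $P_2(u)=0$, where
$$
P_2=U_{1/2}G,\qquad\varrho[P_2]=\hf t^2(t-1)(2t-1)^2 .
$$

\begin{example}\label{ex:half}
Let $N$ be any algebra satisfying $v^3=\theta(v)v^2$, and let $A=Kc\oplus N$ with $cv=\hf v$. For $z=\omega c+v$ we have $z^2-\omega z=v^2$. So $A$ satisfies
$$
\bigl(L_z-\hf\omega-\theta(v)\bigr)(z^2-\omega z)=0,
$$
an identity with $n=2$. Thus every algebra obeying \eqref{cubic} occurs as $(A_c(\hf),\circ)$.

If $\theta=0$, linearizing $v^3=0$ along $v^2$ gives $v^2v^2=0$. Then \eqref{line} holds for all $u$ of weight one, so $A$ satisfies $P_2$. For instance, let $N=Ky\oplus Kf\oplus K[\xi]/(\xi^3)$, where $y^2=f$, the last summand has zero multiplication, and $y$ and $f$ act on it as $\xi$ and $-2\xi^2$. For $v=ay+sf+x$,
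$$
v^3=2(a\xi-2s\xi^2)^2x-2a^2\xi^2x=0,
$$
and $T_y^2\ne0=T_y^3$ on $N$.
\end{example}

For the remaining examples let $B$ have the basis $c,y,f,g,h$ with
$$
c^2=c,\qquad cy=\hf y,\qquad cf=\hf f,\qquad y^2=f+h,\qquad yf=\hf g .
$$
The square of any element of $c+ay+sf+Kg+Kh$ is
$$
u=c+ay+(s+a^2)f+as\,g+a^2h .
$$
Hence $F=u^2-u=a^2(f+ag)$, and \eqref{line} holds.

\begin{proposition}\label{pro:Psi}
Let $B\oplus M$ be a split extension of this algebra. Suppose that an associative polynomial $\Psi(X,Y)$ in two noncommuting variables satisfies $\Psi(\hat u,\hat F)=0$ for all $a,s\in K$. Then $B\oplus M$ satisfies an ordinary identity with Peirce polynomial $t^4(t-1)(2t-1)^2\,\Psi(t,0)$.
\end{proposition}

\begin{proof}
We have $u^k=u+\gamma_kF$ with constants $\gamma_k$. For $k\ge4$ put
$$
Y_k=-2^{k-2}L_z^{k-4}G,\qquad X_k=z^k-\gamma_kY_k .
$$
These polynomials are homogeneous of degree $k$, and $X_k(u)=u$, $Y_k(u)=F$, $X_k(1)=1$, $Y_k(1)=0$. All words in $X\Psi(X,Y)$ are nonempty. Replace each letter $X$ by some $L_{X_k}$ and each letter $Y$ by some $L_{Y_k}$, choosing the indices so that all words get the same degree. The resulting operator $U$ has the symbol $t\Psi(t,0)$ and vanishes on $M$ when evaluated at $u$. As in $(*)$, $(UP_2)(z^2)$ is an identity of $B\oplus M$. Its Peirce polynomial is given by \eqref{product}.
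\end{proof}

\begin{example}\label{ex:22}
Let $M=K[\xi]/(\xi^3)$, with $\hat c=\lambda$, $\hat y=\xi$, $\hat f=\xi^2$ and $\hat g=\hat h=0$. Then $(\hat u-\lambda)^2=a^2\xi^2=\hat F$. With $\Psi=(X-\lambda)^2-Y$ we obtain $(m,n)=(2,2)$ and $T_y^2\ne0=T_y^3$.
\end{example}

\begin{example}\label{ex:32}
Choose distinct $\lambda_1=\lambda,\lambda_2,\lambda_3\in K\setminus\{\hf\}$, and put
$$
(p_1,p_2,p_3)=(\lambda_2-\lambda_3,\ \lambda_3-\lambda_1,\ \lambda_1-\lambda_2).
$$
Then $p_i\ne0$ and $\sum p_i=\sum p_i\lambda_i=0$. Let $M=K[\xi]^3$. Let $\Omega=\xi^3\,d/d\xi$, so that $[\Omega,\xi]=\xi^3$. Consider the endomorphisms $\Lambda=\diag(\lambda_i)$ and $\Delta$ of $M$, where $\Delta_{ij}=p_j\Omega$. Define
$$
\hat c=\Lambda,\qquad\hat y=\xi,\qquad\hat f=-\hat h=[\Delta,\Lambda],\qquad\hat g=[\Delta,\xi].
$$
With $X_0=\Lambda+a\xi$ this gives
$$
\hat u=X_0+s[\Delta,X_0],\qquad\hat F=a^2[\Delta,X_0].
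$$
The relations between the $p_i$ imply $\Delta^2=\Delta X_0\Delta=0$. Therefore conjugation by $1+s\Delta$ carries $(X_0,\hat F)$ to $(\hat u,\hat F)$. It suffices to find a relation between $X_0$ and $\hat F$ that is independent of $a$.

The entries of $\hat F$ are
$$
\hat F_{ij}=a^2p_j\bigl((\lambda_j-\lambda_i)\Omega+a\xi^3\bigr).
$$
The map $\ad X_0$ acts on the $(i,j)$ entry as $\lambda_i-\lambda_j+a\ad\xi$. Also $(\ad\xi)^2\hat F_{ij}=0$ and $(\ad\xi)\hat F_{ii}=0$. So for
$$
r(t)=\prod_{i\ne j}\Bigl(1-\frac t{\lambda_i-\lambda_j}\Bigr)^2
$$
we get $r(\ad X_0)\hat F=\diag(p_ia^3\xi^3)$. Put
$$
\Psi(X,Y)=\prod_{i=1}^3\bigl(r(\ad X)Y-p_i(X-\lambda_i)^3\bigr).
$$
At $(X_0,\hat F)$ all three factors are diagonal, and the $i$th entry of the $i$th factor is zero. Hence $\Psi(\hat u,\hat F)=0$. Since $\Psi(t,0)=-\prod p_i(t-\lambda_i)^3$, Proposition~\ref{pro:Psi} gives an ordinary identity with $(m,n)=(3,2)$. The space $W_\lambda$ is the first summand $K[\xi]$ of $M$, and $T_y=\xi$.
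\end{example}

\subsection{End of the proof}
The idempotent $c$ is semi-simple in all the examples above. Applying $U_{1/2}$ to an identity raises $n$ by one. For $\lambda\ne0,\hf$ it leaves $m$ unchanged, while $U_\lambda$ raises $m$ by one and leaves $n$ unchanged.

Let $\lambda=\hf$. For $n=1$ use $G$ and the algebra with basis $c,y$ and $cy=\hf y$. For $n=2$ use Example~\ref{ex:half}. For $n\ge3$ use $U_{1/2}^{n-3}P_3$ and the algebra $B$ of Section~\ref{sub:three}.

Let $\lambda\notin\{0,\hf,1\}$. For $\min(m,n)=1$ apply Proposition~\ref{pro:every} to $U_\lambda^mU_{1/2}^{n-1}G$. For $m=n=2$ use Example~\ref{ex:22}. Every other pair is obtained from $(2,3)$ or $(3,2)$ by raising multiplicities, and so is covered by Section~\ref{sub:three} or Example~\ref{ex:32}.

In each case with $\nu=\infty$, the operator $T_y$ is multiplication by $\xi$ on $K[\xi]$ or $\xi K[\xi]$, and is not algebraic. The multiples of a high power of $\xi$ in the polynomial summands form an ideal. The quotients by these ideals are the required finite-dimensional algebras.

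To reach $\lambda=0$ and $\lambda=1$ we use gametization (see, for example, \cite{MV}). For $\kappa\ne0$ define a new product
$$
x*x'=\kappa\,xx'+\tfrac{1-\kappa}2\bigl(\omega(x)x'+\omega(x')x\bigr).
$$
On $\ker\omega$ this replaces each eigenvalue $t$ of $L_c$ by $\psi(t)=\hf+\kappa(t-\hf)$, and $T_y$ by $\kappa T_y$. For elements of weight one, $xx'=\kappa^{-1}\bigl(x*x'-\frac{1-\kappa}2(x+x')\bigr)$. By induction, on such elements $z^\alpha$ equals a $*$-polynomial with coefficient sum $1$ and Peirce polynomial $\varrho_\alpha(\psi^{-1}(t))$. So each of our identities becomes a baric identity with Peirce polynomial $\varrho(\psi^{-1}(t))$. A suitable $\kappa$ moves any $\lambda\ne\hf$ to $0$ or to $1$. \qed

\begin{remark}
The semi-simplicity of $\lambda$ cannot be omitted from Theorem~\ref{th1}(B), even for $(m,n)=(2,1)$. Let $B$ have the basis $c,y,h$ with $cy=\hf y$ and $y^2=h$. The square of an element of weight one is an idempotent $u=c+ay+a^2h$. Let $\lambda\notin\{0,\hf,1\}$, and let $B$ act on $M=K^2$ so that
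$$
\hat u=\lambda+\begin{pmatrix}-a&1\\-a^2&a\end{pmatrix}.
$$
Then $(\hat u-\lambda)^2=0$, so $B\oplus M$ satisfies $(U_\lambda^2G)(z^2)$. But $T_y=\diag(-1,1)$ is not nilpotent.
\end{remark}

\section{Existence of identities: proof of Theorem~\ref{th3}}\label{sec:exist}

If an identity with $n=1$ exists, then $V_{1/2}=A_c(\hf)$, and $\dim_c\Idm(A)=d$ by Theorem~\ref{th1}(A).

Conversely, let $\dim_c\Idm(A)=d$. The tangent space $A_c(\hf)$ has dimension at most $d$. Hence $\Idm(A)$ is smooth at $c$ and $V_{1/2}=A_c(\hf)$. The completed local ring is $K[[u]]$. Let $e\in A[[u]]$ be the tautological idempotent; its derivatives $\partial e/\partial u_i$ at $u=0$ form a basis of $A_c(\hf)$. Call $g\in K[[u]][t]$ \emph{admissible} if it satisfies \eqref{admissible}, and write $g_0=g|_{u=0}$.

For any weighted identity, \eqref{sq} and \eqref{atidem} show that $q(e;t)$ is admissible. So every Peirce polynomial has the stated form.

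Next, differentiating $e^2=e$ shows that $2L_e-1$ vanishes on the direct summand of $A[[u]]$ spanned by the $\partial e/\partial u_i$. Let $\chi$ be the characteristic polynomial of $L_e$ on the quotient by this summand. By the Cayley--Hamilton theorem $\chi$ is admissible, and $\chi_0(\hf)\ne0$. It therefore remains to show that $(2t-1)g_0$ is a Peirce polynomial for every admissible $g$.

\smallskip
\emph{Step 1: coordinates near $c$.} Let $(v_j)$ be a basis of $\ker\pi_{1/2}$, and let $w=(w_j)$ be new variables. Let $\OO=K[[u,w]]$, with maximal ideal $\mm$, and put
$$
x=(2L_e-1)\sum_jw_jv_j,\qquad z=e+x .
$$
The linear part of $z-c$ in $(u,w)$ is an isomorphism onto $A$. Hence $\OO$ is the completed local ring of the affine space $A$ at $c$, and $z$ is the generic element. For admissible $g$ we have $g(L_e)x\in\mm e$.

Let $S$ be the $\OO$-subalgebra of $A_\OO$ generated by $e$ and $x$. It is a finitely generated $\OO$-module. Put $C=S/\mm S$, and denote classes in $C$ by bars. Then
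\begin{equation}\label{gx}
g_0(L_{\bar e})\bar x=0\qquad\text{for every admissible }g .
\end{equation}

\smallskip
\emph{Step 2: $z$ generates $S$.} Let $C_k$ be the span of the monomials in $\bar e,\bar x$ with at least $k$ factors $\bar x$. The corresponding monomials in $e,x$ lie in $S\cap\mm^kA_\OO$. By the Artin--Rees lemma this is contained in $\mm S$ for large $k$. So $C_k=0$ for large $k$.

Choose $r\in K[t]$ with $(2t-1)r\equiv1\pmod{\chi_0}$. Since $\bar z^2-\bar z=(2L_{\bar e}-1)\bar x+\bar x^2$, relation \eqref{gx} for $\chi$ gives
$$
x':=r(L_{\bar z})(\bar z^2-\bar z)\equiv\bar x,\qquad e':=\bar z-x'\equiv\bar e\pmod{C_2}.
$$
Both $x'$ and $e'$ lie in the subalgebra $C'$ generated by $\bar z$. A monomial in $\bar e,\bar x$ with exactly $k\ge1$ factors $\bar x$ is congruent modulo $C_{k+1}$ to the same monomial in $e',x'$. Thus $C_k\subset C'+C_{k+1}$ for all $k\ge1$. It follows that $\bar x\in C'$, and so $C'=C$. By Nakayama's lemma, $S=\sum_\alpha\OO z^\alpha$.

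\smallskip
\emph{Step 3: the identity.} By Step 2 there is a nonassociative polynomial $E$ over $K$ with $E(\bar z)=\bar e$. The natural homomorphism $C\to A$ sends both $\bar z$ and $\bar e$ to $c$, so $E(1)=1$. For admissible $g$ consider the nonassociative polynomial
$$
Q=(2L_z-1)\,g_0(L_E)(z-E)+g_0(L_z)(E^2-E).
$$
By \eqref{gx}, $Q(\bar z)=0$. By \eqref{product},
$$
\varrho[Q]=(2t-1)g_0\,(1-\varrho[E])+g_0\,(2t-1)\varrho[E]=(2t-1)g_0 .
$$
Now $Q(z)\in\mm S=\sum\mm z^\alpha$. So there is a finite relation $\sum\psi_\alpha z^\alpha=0$ in $A_\OO$ in which the constant terms of the $\psi_\alpha\in\OO$ are the coefficients of $Q$.

The ring $\OO$ is flat over the ring $K[A]$ of polynomial functions. Therefore $(\psi_\alpha)$ is an $\OO$-linear combination of relations with coefficients in $K[A]$, that is, of weighted identities of $A$. Replace the scalars in this combination by their constant terms. We obtain a weighted identity whose coefficients at $c$ are those of $Q$. Its Peirce polynomial is $(2t-1)g_0$.

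Finally, if $d=0$, then $e=c$ and $2L_c-1$ is invertible. Condition \eqref{admissible} then says that $\mu$ divides $g$. \qed

\section{Some applications}\label{sec:appl}

\subsection{When one half is an eigenvalue}
By \eqref{rank}, if $c$ is isolated in $\Idm(A)$, then $\varrho(t)/(2t-1)$ already annihilates $L_c$ on $A/Kc$. For ordinary identities the same argument goes one step further.

\begin{corollary}\label{cor:isolated}
Let $\operatorname{char}K=0$ and $\dim A<\infty$. Suppose that $A$ satisfies an ordinary identity with $\varrho\ne0$ and $n\le2$, and let $c\ne0$ be an idempotent. Then $\hf$ is an eigenvalue of $L_c$ if and only if $\dim_c\Idm(A)>0$. This fails for $n=3$.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{th1}(A), we need only rule out that $n=2$, that $c$ is isolated, and that there is a nonzero $y\in A_c(\hf)$. Use the notation of the proof of Proposition~\ref{pro:rank}. The ideal $I$ is then $\mm$-primary. So the coordinates of $F$ form a regular sequence, and hence a basis of $I/I^2$ over $\OO/I$. As $s=0$, relation \eqref{syzygy} gives $q(L_z)\equiv0$ modulo $I$.

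Write $q=(2t-1)g$, and let $\partial$ be the derivation of $\OO$ along the vector field $g(L_z)y$. Then $\partial F=q(L_z)y$, so $\partial$ descends to $\OO/I$. If $x\in\OO/I$ and $x^k=0\ne x^{k-1}$, then $kx^{k-1}\partial x=0$, so $\partial x$ is not a unit. Thus $\partial$ preserves the maximal ideal, and the vector field vanishes at $c$. But its value there is $g(\hf)y\ne0$, a contradiction.

For $n=3$, take the algebra with basis $c,y$ and $c^2=c$, $cy=\hf y$, $y^2=y$. It is a quotient of the algebra $B$ of Section~\ref{sub:three}, so it satisfies $P_3$. Its idempotent $c$ is isolated.
\end{proof}

For example, Osborn's identity $2z^5-3z(z^2z^2)+z^3z^2=0$ (see \cite{Os}, \cite{FT1}) has $\varrho=t(t-1)(2t-1)^2$, so the corollary applies to it. By Theorem~\ref{th1}(C), if $\hf$ is semi-simple, then $(A_c(\hf),\circ)$ satisfies $y\circ(y\circ y)=0$. It is thus a mock-Lie algebra. That such algebras satisfy $T_y^3=0$ is well known; see \cite{Zu}.

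\subsection{Hsiang algebras}
Let $\operatorname{char}K\ne2,3,5$, and let a finite-dimensional algebra $A$ satisfy
$$
4z^4+z^2z^2=3b(z,z)z^2+2b(z,z^2)z
$$
for some bilinear form $b$. At a nonzero idempotent we have $b(c,c)=1$ and $\varrho=2(2t-1)(2t+1)(t+1)$. By Theorem~\ref{th1}(A), $\Idm(A)$ is smooth at $c$, with tangent space $A_c(\hf)$. When $K=\mathbb R$ and $b$ is a positive definite associating form, this is the manifold assertion of \cite[Theorem~A]{FT2}. We see that no assumption on $b$ is needed for it.

\subsection{Algebras without the eigenvalue one half}
It was suggested in \cite[Section~1]{Tk} that the absence of the eigenvalue $\hf$ should exclude weighted identities, both for generic algebras in the sense of \cite{KT} and for the Griess algebra. By Theorem~\ref{th3} it does not. At an idempotent without this eigenvalue, every multiple of $(2t-1)\mu(t)$ is the Peirce polynomial of a weighted identity. In particular, the Griess algebra has a weighted identity whose Peirce polynomial at a given Majorana axis is $t(2t-1)(t-\frac14)(t-\frac1{32})$.

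\end{document}
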